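# Exact bounds on the quantum critical point of an itinerant fermionic spin glass, and its pre-emption by a Néel instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the half-filled fermionic Sherrington-Kirkpatrick model with nearest-neighbor hopping $t$ on the infinite-dimensional hypercubic lattice. Its dynamical CPA equations are treated with all Matsubara frequencies retained. For the spatially homogeneous equations we prove that the metallic branch has a spin glass quantum critical point with $0.937\le t_c/J\le\sqrt\pi$, and that the quasiparticle weight stays above $1-2/\pi$ up to this point. We then admit staggered fluctuations and prove that, for every $t,J>0$, no paramagnetic solution is stable at sufficiently low temperature. On the hypercubic lattice the paramagnetic phase therefore never reaches $T=0$.

## 1 Introduction

Metallic spin glasses are among the simplest systems in which itinerant electrons compete with random magnetic order. Even their mean field theory is an unsolved quantum impurity problem, because the disorder average produces a retarded spin interaction that must be determined together with the electronic bath.

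The quantum critical point (QCP) was first located in the static approximation [1]. Its critical behavior was obtained from Landau theory and from dynamical mean field theory [2,3]. For the hypercubic lattice, Bechmann and Oppermann [4] derived dynamical CPA equations. They found the static value $t_{cs}\simeq1.406J$, solved the equations with up to three nonzero bosonic frequencies, and extrapolated to $t_c\simeq1.30J$. We know of no later improvement for this model.

Two questions remain. First, every finite truncation returns to $t_{cs}$ as $T\to0$, so the extrapolation has no error bound and does not show that the full equations have a QCP. Second, the self-energy in [4] is assumed to be the same on all sites, although the half-filled band is perfectly nested. In the Hubbard model nesting is known to favor Néel order [5].

Rigorous results exist for the insulating transverse-field model, which has glass order at small field [6] and none at fields above $4J$ [7]. The proof in [7] uses a correlation inequality for a single Ising spin in a transverse field. It does not cover a gapless fermionic bath that depends on the solution.

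We answer both questions by inequalities. One ingredient is a Lee-Yang property, which we obtain by the method of Lieb and Sokal [8]. A Lee-Yang theorem for fermions in an external field was recently proved by Rayudu, Misawa, Zhao and Takahashi [9]; we need a version whose variables are the Matsubara components of the Weiss field. The other ingredients are the Pfaffian structure of planar Ising boundary correlations [10,11], and finite-temperature relatives of the Yamada-Yosida Ward identities [12].

Section 2 gives the equations and states the results. Section 3 develops exact relations for the single-site problem. They are applied to the spin glass transition in Sec. 4 and to the Néel instability in Sec. 5. Three derivations are deferred to the Appendix.

## 2 Model and self-consistency equations

### 2.1 The dynamical CPA equations

The Hamiltonian at zero chemical potential is
$$
\mathcal K=\frac12\sum_{i\ne j}J_{ij}S^z_iS^z_j+\frac t{\sqrt d}\sum_{\langle ij\rangle\sigma}a^\dagger_{i\sigma}a_{j\sigma},\qquad S_i^z=n_{i\uparrow}-n_{i\downarrow}. \tag{1}
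$$
The $J_{ij}$ are centered Gaussian variables of variance $J^2/N$, and $d\to\infty$. We take the reduction of (1) to a single-site problem from [4]. All statements below concern the resulting equations. In derivations we use units with $2t^2=1$.

The Gaussian band enters through the following functions of $z\ge0$:
$$
R(z)=\int_0^\infty e^{-zs-s^2/2}\,ds,\qquad \Delta(z)=\frac1{R(z)}-z,\qquad V=-\Delta'=1-\Delta(z+\Delta). \tag{2}
$$
The local propagator at argument $iz$ is $-iR(z)$. Put $\Delta_*=\Delta(0)=\sqrt{2/\pi}$ and $\alpha=1-2/\pi$. The function $R$ is Mills' ratio. The two bounds of Boyd and the bound of Sampford [13] can be written as
$$
\Delta^2+2\alpha z\Delta\ge\Delta_*^2,\qquad \tfrac\pi2\Delta^2+z\Delta\le1,\qquad 2\Delta^2+z\Delta\ge1. \tag{3}
$$
They imply
$$
0<V\le\min(\alpha,\Delta^2),\qquad zV\le\Delta\left(1-\tfrac\pi2\Delta^2\right)<0.308,\qquad \frac R\Delta=\frac1{1-V}\le\frac\pi2. \tag{4}
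$$

Let $\beta=1/T$ and $\omega_n=(2n+1)\pi T$. In the paramagnet the spin glass order parameter $q$ vanishes. The unknowns are the self-energy $-i\Sigma_n$ and the local spin correlation $\chi(\tau)$, which is called $\tilde q$ in [4]. Causality and particle-hole symmetry mean that
$$
\Sigma_n=\int\frac{\omega_n\,d\lambda(\epsilon)}{\omega_n^2+\epsilon^2},\qquad
\chi(\tau)=\int\frac{\cosh\epsilon(\beta/2-\tau)}{\cosh(\beta\epsilon/2)}\,d\kappa(\epsilon), \tag{5}
$$
with finite positive measures $\lambda,\kappa$ on $[0,\infty)$. For $n\ge0$ define
$$
z_n=\omega_n+\Sigma_n,\quad g_n=R(z_n),\quad \Delta_n=\Delta(z_n),\quad D_n=\omega_n+\Delta_n,\quad \zeta=\frac{\pi T}{z_0}. \tag{6}
$$
These sequences are extended to be odd in $\omega_n$. The inverse Weiss function is $iD_n$, and $\zeta$ is the usual finite-temperature quasiparticle weight.

By (5), $z_n/\omega_n$ decreases and $z_n\omega_n$ increases for $n\ge0$. Moreover $\Sigma_n-\Sigma_{n+1}\le\Sigma_0$, because $(\omega_n^2+\epsilon^2)(\omega_{n+1}^2+\epsilon^2)\ge2\omega_n\omega_{n+1}(\omega_0^2+\epsilon^2)$. Hence, for $n\ge0$,
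$$
\omega_n\le z_n\le\frac{\omega_n}\zeta,\qquad 3\pi T-z_0\le z_{n+1}-z_n\le2z_0,\qquad
\left|\ln\frac{z_{n+1}}{z_n}\right|\le\ln\frac{2n+3}{2n+1}\le\frac{\ln3}{n+1}. \tag{7}
$$

The effective random medium is a real periodic Gaussian field $\phi(\tau)$ with mean zero and covariance $K(\tau)=J^2\chi(\tau)$. In frequency space it acts as a Hermitian Toeplitz matrix. We add diagonal sources $x,y$ and define
$$
\Psi(x;\phi)=\lim_{L\to\infty}\frac{\det_L(D+x+i\phi)}{\det_LD},\qquad
Z(x,y)=\mathbb E\,\Psi(x;\phi)\Psi(y;\phi),\qquad f=\ln Z. \tag{8}
$$
Here $\det_L$ is restricted to $-L\le n<L$. A source is a constant sequence plus a square-summable one. Appendix A.1 shows that $Z$ exists and is entire. We write a constant sequence as a number, and $e_n$ for a unit sequence.

Transposition combined with the reflection $\tilde x_n=x_{-n-1}$ gives
$$
\Psi(x;\phi)=\Psi(-\tilde x;-\phi). \tag{9}
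$$
We call $x$ even if $\tilde x=x$. By (9), $\Psi(0;\phi)$ is real and even in $\phi$. The weight function of [4] is thus proportional to $\Psi(0;\phi)^2$, and $Z(0,0)>0$. The untruncated self-consistency equations are
$$
g_n=\frac{\partial f}{\partial x_n}(0,0),\qquad \chi(\tau)=\langle S^z(\tau)S^z(0)\rangle, \tag{10}
$$
where the average refers to the single-site problem. A *paramagnetic solution* is a solution of (10) of the form (5).

The static responses are the bilinear forms
$$
P(u,v)=-\partial^x_u\partial^x_vf(0,0),\qquad Q(u,v)=-\partial_u^x\partial_v^yf(0,0),\qquad X=P+Q. \tag{11}
$$
A static field $h$ corresponds to $x=y=ih$. The local susceptibility is therefore $\chi_0=\int_0^\beta\chi\,d\tau=2TX(1,1)$. We also use
$$
p=TP(1,1),\qquad \Pi=\frac{\chi_0}{1+J^2\chi_0^2},\qquad U=J^2\Pi,\qquad \chi_{\rm f}(T)=2T\sum_nR(|\omega_n|)^2 .
$$
Here $p$ is the susceptibility of one spin species, and $\chi_{\rm f}$ is the value of $\chi_0$ at $J=0$.

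### 2.2 Stability conditions

The paramagnet is stable against spin glass order if [4,14]
$$
J\chi_0\le1. \tag{12}
$$
We call a solution *critical* if equality holds.

To test for Néel order we use the two-sublattice form of the equations [5] with a small staggered field $h$. The site averages $q$ and $\chi(\tau)$ are even in $h$, so the random medium is unchanged to first order. For spin up, $iz_n$ is replaced by $iz_n\pm\xi_n$ on the two sublattices, with $\xi$ real and even. To first order the local propagator on the first sublattice is
$$
G_n=\int\frac{d\epsilon\;e^{-\epsilon^2/2}}{\sqrt{2\pi}}\,\frac{iz_n-\xi_n}{-z_n^2-\epsilon^2}=(\xi_n-iz_n)\frac{g_n}{z_n}.
$$
The inverse Weiss function is $i\omega_n+h+G_n^{-1}-(iz_n+\xi_n)=iD_n+b_n$, where $b_n=h+(\Delta_n/g_n)\,\mathrm{Re}\,G_n$.

For spin down the sign of $b$ is reversed. By (9) this perturbation corresponds to $x=y=-ib$, so $\mathrm{Re}\,G_n=X(e_n,b)$. The linear response equation is thus
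$$
b_n=h+\frac{\Delta_n}{g_n}X(e_n,b). \tag{13}
$$
The Néel instability occurs when the largest eigenvalue of this kernel passes through one. Stability requires
$$
X(b,b)\le\sum_n\frac{g_n}{\Delta_n}\,b_n^2\qquad\text{for all real even }b\in\ell^2 . \tag{14}
$$

### 2.3 Statement of the results

Fix $t$ and $T$, and consider all paramagnetic solutions $(J,\Sigma,\chi)$ with $J\ge0$ that obey (12), in the topology of uniform convergence. The *metallic branch* $\mathcal B_T$ is the connected component containing the free solution at $J=0$.

**Result I (spin glass transition).** Let $0<T\le t/50$. The branch $\mathcal B_T$ contains a solution for every $J\le t/\sqrt\pi$, and it contains a critical solution. Everywhere on $\mathcal B_T$,
$$
\zeta>1-\frac2\pi,\qquad \chi_0\le\frac{\sqrt\pi}t. \tag{15}
$$
Every critical solution on $\mathcal B_T$ satisfies
$$
\tfrac43\,t\,\chi_{\rm f}(T)\le t/J\le\sqrt\pi. \tag{16}
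$$
Every limit point $t_c/J$ of these critical ratios as $T\to0$ obeys
$$
0.937J<\tfrac23t_{cs}\le t_c\le\sqrt\pi\,J<1.773J. \tag{17}
$$

**Result II (Néel instability).** For every $t,J>0$ there is a $T_0>0$ such that, for $0<T<T_0$, no paramagnetic solution satisfies both (12) and (14). For solutions on $\mathcal B_T$ one may take
$$
T_0=\frac t{50}\,e^{-22t^2/J^2}. \tag{18}
$$

## 3 Exact relations for the single-site problem

From now on $Z(x)=Z(x,0)$, $f(x)=f(x,0)$ and $g_0(x)=\partial f(x)/\partial x_0$. Inequalities between sequences hold componentwise.

### 3.1 The Lee-Yang property

The function $Z(x,y)$ is a limit of real polynomials that do not vanish when all sources have positive imaginary parts. Appendix A.1 proves this and draws two consequences.

First, at every real point $(x,y)$ where $Z>0$,
$$
\partial_u\partial_vf\le0\qquad\text{for all directions }u,v\ge0\text{ in }(x,y). \tag{19}
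$$
Thus $P$ and $Q$ are nonnegative on nonnegative sequences, and $g_0(x)$ decreases with $x$. Since $Z$ is affine in each $x_n$, we also have $P(e_n,e_n)=g_n^2$.

Second, let $B\ge0$ and $\gamma=P(B,B)^{1/2}<1$. Then $Z(x)>0$ for all real $x$ with $|x|\le B$, and
$$
g_0(-B)\le g_0+\frac{P(e_0,B)}{1-\gamma}. \tag{20}
$$
If $B$ is constant, then also
$$
Z(B)/Z(0)\ge1-\gamma^2/2. \tag{21}
$$

### 3.2 Bounds on the local susceptibility

For real even $b$ put $\Psi=\Psi(0;\phi)$ and $\Psi_b=\partial_s\Psi(isb;\phi)|_{s=0}$. By (9), $\Psi_b$ is real and odd in $\phi$. Hence $\mathbb E\Psi_b^2=Z(0)Q(b,b)$.

The time average $\bar\phi$ has variance $TJ^2\chi_0$ and is independent of the other Fourier components. Gaussian integration by parts gives
$$
\mathbb E\,\bar\phi\Psi\Psi_b=Z(0)\,TJ^2\chi_0\,X(b,1),\qquad
\mathbb E\,\bar\phi^2\Psi^2=Z(0)\,TJ^2\chi_0\,(1+J^2\chi_0^2).
$$
The Cauchy-Schwarz inequality now yields
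$$
Q(b,b)\ge UT\,X(b,1)^2. \tag{22}
$$
Taking $b=1$ and using $p=\chi_0/2-TQ(1,1)$, we obtain
$$
p\le\tfrac14(\chi_0+\Pi). \tag{23}
$$

Appendix A.2 maps the free impurity onto a planar Ising model and proves two further inequalities. The first is
$$
p\ge T\sum_nD_n^{-2}\ge\tfrac12\chi_{\rm f}(T). \tag{24}
$$
Its last step follows from $D_n\le\omega_n+\Delta(\omega_n)=1/R(\omega_n)$ for $n\ge0$. The second is
$$
\Pi\le1/\Delta_*\qquad\text{if }D_n^2\ge\omega_n^2+\Delta_*^2\text{ for all }n. \tag{25}
$$

Under condition (12) we have $\chi_0\le2\Pi\le1/J$. Every paramagnetic solution obeying (12), at any temperature, therefore satisfies
$$
2\chi_{\rm f}(T)\le4p\le3\Pi\le\frac3{2J}. \tag{26}
$$
As a check, let $t\to0$, where $\chi_{\rm f}=1/(2T)$. Then (26) gives $T_c\ge2J/3$, within $1.5\%$ of the exact value $0.6767J$ [4].

### 3.3 Ward identities

The gauge transformation $e^{2\pi iT\tau}$ shifts all Matsubara indices by one and commutes with $\phi$. Define $x^s$ by $(D+x^s)_n=(D+x)_{n+1}$. We claim that
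$$
\Psi(x^s;\phi)=-\Psi(x;\phi). \tag{27}
$$
By continuity we may assume that $E=D+x$ has no zero entry. In terms of the regularized determinant $\det_2(1+A)=\det(1+A)e^{-\mathrm{Tr}A}$, the ratio in (8) is
$$
\prod_{n=-L}^{L-1}\frac{E_n}{D_n}\;\exp\Big(i\bar\phi\sum_{n=-L}^{L-1}E_n^{-1}\Big)\;{\det}_2\big(1+iE^{-1}\phi\big)_L .
$$
The shift multiplies the first factor by $E_L/E_{-L}\to-1$. It leaves the limits of the other two factors unchanged. This proves (27).

Put $d_n=D_{n+1}-D_n$ for $n\ne-1$, and $d_{-1}=2\pi T$. Note that $d_{-n-2}=d_n$. For constant $\theta$ we have $(\theta-2\Delta_0e_0)^s=\theta+d$. Since $Z$ is affine in $x_0$, (27) gives
$$
\Lambda(\theta):=\frac{Z(\theta+d)}{Z(\theta)}=2\Delta_0\,g_0(\theta)-1. \tag{28}
$$

Next put $v_n=d_{n-1}/2$ and $x=-v-\Delta_0e_0$. Then $(D+x)_n=(D_n+D_{n-1})/2$ is odd under $n\to-n$, so $-\tilde x=x^s$. By (9) and (27), $\Psi(x;\phi)$ is odd in $\phi$, and therefore $Z(x)=0$. Whenever $Z(-v)\neq0$, this means
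$$
\Delta_0\,g_0(-v)=1. \tag{29}
$$

## 4 Location of the spin glass transition

### 4.1 Persistence of the Fermi liquid

The bound (25) requires a metallic bath, but the bath is itself part of the solution. We show that the bound on the susceptibility in turn keeps the bath metallic.

Let $T\le t/50$, so that $\pi T/\Delta_*<0.056$. Consider a solution obeying (12), and assume that $\zeta\ge\alpha$.

By (7), $\omega_n\ge\alpha z_n$ for $n\ge0$. The first inequality of (3) then gives
$$
D_n^2-\omega_n^2=\Delta_n^2+2\omega_n\Delta_n\ge\Delta_*^2 .
$$
Thus (25) applies, and together with (26) it gives
$$
\chi_0\le\frac2{\Delta_*},\qquad p\le\frac3{4\Delta_*}. \tag{30}
$$

Since $\alpha>1/3$, (7) also gives $0\le z_{n+1}-z_n\le2\pi T/\alpha$ for $n\ge0$. As $0<V\le\alpha$, it follows that
$$
0\le d\le2\pi T,\qquad 0\le v\le\pi T .
$$
For $B=2\pi T$ we have $\gamma^2=4\pi^2Tp<0.53$. Hence $Z(x)>0$ on the whole box $|x|\le2\pi T$, and (19) holds there.

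By (29) and monotonicity, $g_0(-\pi T)\ge g_0(-v)=1/\Delta_0$. Equation (28) then shows that $\Lambda(-\pi T)\ge1$. By (19), the difference $f(x)-f(x-\pi T)$ decreases as $x$ grows from $d$ to $2\pi T$. By (9), $f(-\pi T)=f(\pi T)$. These three facts give
$$
\begin{aligned}
\ln\Lambda(0)&\ge\ln\Lambda(0)-\ln\Lambda(-\pi T)\\
&=[f(d)-f(d-\pi T)]-[f(0)-f(-\pi T)]\\
&\ge[f(2\pi T)-f(\pi T)]-[f(0)-f(-\pi T)]=f(2\pi T)-f(0).
\end{aligned}
$$
Now $\Lambda(0)=2\Delta_0g_0-1=1-2z_0g_0$. Using (21) we conclude that
$$
z_0g_0\le\pi^2Tp. \tag{31}
$$
Finally, $1/g_0=z_0+\Delta_0\le z_0+\Delta_*$. Hence (31) and (30) imply
$$
\zeta\ge\frac1{\pi\Delta_*p}-\frac{\pi T}{\Delta_*}\ge\frac4{3\pi}-0.056>0.368>\alpha=0.3633\ldots \tag{32}
$$

The assumption $\zeta\ge\alpha$ has led to a strictly stronger inequality. The subset of $\mathcal B_T$ on which it holds is therefore both closed and open. It contains the free solution, so it is all of $\mathcal B_T$. In the original units $\Delta_*=2t/\sqrt\pi$, and (15) follows.

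### 4.2 The limit of zero temperature

Choose $J_1>3/(4\chi_{\rm f})$. Appendix A.3 shows that a compact connected set of paramagnetic solutions joins the free solution to a solution at $J=J_1$. By (26), the latter violates (12).

In a compact connected metric space, every component of a nonempty proper closed subset meets the boundary of that subset. Applied to the subset $J\chi_0\le1$, this shows that $\mathcal B_T$ contains a critical solution.

Any critical solution on $\mathcal B_T$ has $J\ge t/\sqrt\pi$ by (15), and $J\le3/(4\chi_{\rm f})$ by (26). This is (16). By connectedness, $\mathcal B_T$ also contains solutions for all smaller $J$.

In our units $\chi_{\rm f}(0)=\frac2\pi\int_0^\infty R^2dz$. Inserting (2) and using polar coordinates gives $\int_0^\infty R^2dz=\sqrt\pi\ln(1+\sqrt2)$. Thus
$$
2t\chi_{\rm f}(0)=\sqrt{8/\pi}\,\ln(1+\sqrt2)=1.406\ldots=t_{cs}/J .
$$
This proves (17) and completes the proof of Result I.

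## 5 The Néel instability

Throughout this section we assume that a paramagnetic solution obeys both (12) and (14). We show that its temperature is then bounded below.

### 5.1 The nesting logarithm

Let $X'$ be $X$ with the diagonal matrix $g_n^2$ subtracted, and put
$$
m_n=\frac{g_n}{\Delta_n}-g_n^2=\frac{g_n^2z_n}{\Delta_n},\qquad \|u\|_m^2=\sum_nm_nu_n^2,\qquad r_n=X(e_n,1).
$$
By Sec. 3.1, $X'\ge Q\ge0$ entry by entry, and $r_n\ge g_n^2$. Condition (14) says that $X'(b,b)\le\|b\|_m^2$ for even $b$.

For any real $u\in\ell^2$, the sequence $\bar u=\sqrt{(u^2+\tilde u^2)/2}$ is even and has the same norm. The matrix $X'$ is nonnegative and reflection invariant, so Cauchy-Schwarz gives $|X'(u,u)|\le X'(\bar u,\bar u)\le\|u\|_m^2$. By polarization,
$$
X'(u,u')\le\|u\|_m\|u'\|_m. \tag{33}
$$

For even $b\ge0$ of finite support, (22) gives
$$
UT\Big(\sum_n b_nr_n\Big)^2\le Q(b,b)\le X'(b,b)\le\|b\|_m^2 .
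$$
Choosing $b_n=r_n/m_n$ on larger and larger symmetric ranges, we find
$$
UT\sum_n\frac{r_n^2}{m_n}\le1. \tag{34}
$$

For $n\ge0$ we have $r_n^2/m_n\ge F(z_n)$, where $F=R^2\Delta/z$ is decreasing. Since $(\ln R)'=-\Delta$ and $(\ln\Delta)'=-V/\Delta\ge-\Delta$, we have $F(z)\ge e^{-3\Delta_*z}/(\Delta_*z)$. We use $z_n\le\omega_n/\zeta$, compare the sum with an integral, and apply $\int_a^\infty e^{-s}ds/s\ge-\ln a-0.578$. This gives
$$
1\ge\frac{U\zeta}\pi\int_{\pi T/\zeta}^\infty F(z)\,dz\ge\frac{U\zeta}{\sqrt{2\pi}}\ln\frac\zeta{14T}.
$$
Stability therefore requires
$$
T\ge\frac\zeta{14}\exp\Big(-\frac{\sqrt{2\pi}}{U\zeta}\Big),\qquad\text{where }U\ge\tfrac23J^2\chi_{\rm f}(T)\text{ by (26)}. \tag{35}
$$
The right-hand side increases with $U$ and $\zeta$.

For $T\le t/50$ we have $\chi_{\rm f}(T)\ge\frac2\pi\int_{\pi T}^\infty R^2dz\ge\chi_{\rm f}(0)-\pi T>0.95$. On $\mathcal B_T$ we also have $\zeta>\alpha$. In the original units (35) then implies $T\ge0.036\,t\,e^{-22t^2/J^2}$, which proves (18).

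### 5.2 Solutions outside the metallic branch

An insulating or non-Fermi-liquid solution could escape (35) by having $\zeta\to0$. We now show that stability itself excludes this.

Put $\eta=|v-\pi T|$. Then $\eta_0=0$, and $\eta_{\pm n}=|\Delta_n-\Delta_{n-1}|/2$ for $n\ge1$. By (4) and (7),
$$
|\Delta_n-\Delta_{n-1}|\le\min(2\alpha z_0,\;0.34/n).
$$
The sum $\sum_{n\ge1}\min(A^2,c^2/n^2)$ is at most $2Ac$, by comparison with an integral, and also at most $c^2\pi^2/6$. Hence
$$
\sum_n\eta_n^2\le\min(z_0/4,\;0.0951).
$$
Since $m_n\le g_n/\Delta_n\le\pi/2$, (33) gives
$$
\|\eta\|_m^2\le\min(\pi z_0/8,\;0.15),\qquad P(\eta,\eta)\le X(\eta,\eta)\le0.15. \tag{36}
$$

Take $B=\pi T+\eta$, so that $|v|\le B$. By (34), $P(1,\eta)\le\sum_nr_n\eta_n\le\|\eta\|_m/\sqrt{UT}$. Thus
$$
\gamma^2=P(B,B)\le\pi^2Tp+2\pi\sqrt{0.15\,T/U}+0.15 .
$$
By (26), $p\le3/(8J)$, and $U\ge0.63J^2$ for $T\le t/50$. Hence $\gamma\le0.4$ below some temperature that depends only on $t$ and $J$.

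At such temperatures $Z>0$ on the box $|x|\le B$. Equations (29), (19) and (20) give
$$
\frac1{\Delta_0}=g_0(-v)\le g_0(-B)\le g_0+\frac{P(e_0,B)}{0.6}. \tag{37}
$$
Since $\eta_0=0$, (33) and (34) imply
$$
P(e_0,B)\le\pi Tr_0+X'(e_0,\eta)\le\sqrt{m_0}\,\big(\pi\sqrt{T/U}+\|\eta\|_m\big).
$$
On the other hand, $1/\Delta_0-g_0=\sqrt{m_0}\sqrt{z_0/\Delta_0}$ and $\Delta_0\le\Delta_*$. With (36), the inequality (37) becomes
$$
\Big(\frac{0.6}{\sqrt{\Delta_*}}-\sqrt{\frac\pi8}\Big)\sqrt{z_0}\le\pi\sqrt{\frac TU}.
$$
The bracket is larger than $0.671-0.627>0.04$. Therefore
$$
\zeta\ge\frac U{625\pi}. \tag{38}
$$

Both $U$ and $\zeta$ are now bounded below, uniformly over all stable solutions at low temperature. Condition (35) then fails for sufficiently small $T$. This proves Result II.

## 6 Summary and outlook

We analyzed the dynamical CPA equations of the itinerant fermionic spin glass without truncating the dynamics. The homogeneous equations have a metallic branch at arbitrarily low temperatures. It reaches the spin glass instability inside the window (17), and its quasiparticle weight stays finite there. No Mott transition can therefore precede the spin glass transition on this branch or coincide with it.

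The window contains the estimate $1.30J$ of [4]. It is too wide to confirm those digits, and we have not proved that the critical solution is unique.

The homogeneous QCP is the physical one when the Néel channel is frustrated, as is often assumed in dynamical mean field theory [5]. For the model (1) itself it is pre-empted. Although the exchange couplings have mean zero, their reaction field generates a local interaction $U>0$, and nesting turns this into an instability at every hopping strength. In this sense $t_c=\infty$ on the half-filled hypercubic lattice.

The temperature (18) is only a lower bound on the instability temperature, and we have not constructed the ordered state. A staggered moment implies $q>0$ and thus produces static random fields. Whether these break replica symmetry at large $t$ is open, as is the doping needed to recover a paramagnetic ground state.

## Appendix

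### A.1 Derivation of Eqs. (19)-(21)

*Convergence.* Let $A=D^{-1}(x+i\phi)$ and $\|\phi\|^2=T\int_0^\beta\phi^2d\tau$. The ratio in (8) equals $\det_2(1+A_L)\exp\sum_{-L\le n<L}x_n/D_n$, where $A_L$ is the truncation of $A$. The constant part of $x$ cancels in the sum, which therefore converges. The first factor converges because $A$ is Hilbert-Schmidt.

Row $n$ of $A$ has norm at most $(|x_n|+\|\phi\|)/|\omega_n|$. Summing the $3/2$ powers of the row norms bounds the Schatten norm by $\|A_L\|_{3/2}\le C(\|x\|_\infty+\|\phi\|)$. The standard estimate $|\det_2(1+A)|\le\exp(C\|A\|_{3/2}^{3/2})$ [15] then gives a majorant that is integrable against the Gaussian measure. The truncated polynomials $Z_L$ thus converge to $Z$ with locally uniform bounds. So $Z$ is entire, and all directional derivatives converge.

*Zeros.* Approximate $\phi$ by a step function. Let $M_a\succeq0$ be the truncated Toeplitz matrix of the indicator of time slice $a$, so that $\sum_aM_a=1$. Consider the real polynomial
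$$
\Phi(\vartheta)={\det}_L\Big(D+x+\sum_a\vartheta_aM_a\Big)\,{\det}_L\Big(D+y+\sum_a\vartheta_aM_a\Big).
$$
If all $x_n,y_n$ have imaginary part above $\varepsilon>0$, then $\Phi$ has no zero with all $\mathrm{Im}\,\vartheta_a>-\varepsilon$. Indeed, both matrices then have positive definite imaginary part.

The Gaussian average over $\vartheta=i\phi$ equals $\exp(-\frac12\sum K_{ab}\partial_a\partial_b)\Phi$ at $\vartheta=0$. By (5), all $K_{ab}\ge0$. The Lieb-Sokal theorem [8] states that such an operator preserves the absence of zeros in a product of upper half-planes. We refine the time slices and apply Hurwitz's theorem. It follows that $Z_L\ne0$ when all sources lie in the upper half-plane.

*Consequences.* For $u\ge0$, the ratio $\partial_uZ_L/Z_L$ then has nonpositive imaginary part on this domain, and it is real at real points. Its derivative along any $v\ge0$ at a real point is therefore nonpositive. This is the Rayleigh inequality for stable polynomials [16], and it gives (19) as $L\to\infty$.

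For $B\ge0$ the polynomial $Z_L(sB)$ has only real zeros. Thus
$$
Z_L(sB)=Z_L(0)\prod_k(1+s\gamma_k),\qquad \gamma_k\in\mathbb R,\qquad \sum_k\gamma_k^2\to\gamma^2 .
$$
If $\gamma<1$, Hurwitz's theorem gives $Z(sB)>0$ for $|s|\le1$. For constant $B$ the $\gamma_k$ occur in opposite pairs by (9), and (21) follows.

The function $s\mapsto(\partial_{x_0}Z_L/Z_L)(sB)$ maps the upper half-plane into the closed lower one. Its derivative therefore has the form $-c-\sum_kc_k(1+s\gamma_k)^{-2}$, with $c,c_k\ge0$ and $c+\sum_kc_k\to P(e_0,B)$. Integration from $s=-1$ to $0$ gives (20).

It remains to extend positivity from the segment to the box. Given $x$ with $|x|\le B$, let $C_s$ be the compact convex set of real $u$ in the span of $x$ and $B$ with $|u|\le sB$. As long as $Z>0$ on $C_s$, (19) gives
$$
f(u)\ge f(-sB)+\partial_{u+sB}f(sB)\qquad(u\in C_s).
$$
The right-hand side is bounded uniformly for $s\le1$. No zero can therefore enter $C_s$ as $s$ increases to $1$.

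### A.2 Derivation of Eqs. (24) and (25)

*Pfaffians.* The functions $\Delta(z)$ and $z(\omega)$ are odd and map the right half-plane into itself. So does $1/D(\omega)$. Hence $1/D_n=\int d\rho(\epsilon)\,\omega_n/(\omega_n^2+\epsilon^2)$ for a symmetric probability measure $\rho$. For $0<\tau<\beta$,
$$
a(\tau):=T\sum_n\frac{\sin\omega_n\tau}{D_n}=\int d\rho(\epsilon)\,\frac{\cosh\epsilon(\beta/2-\tau)}{2\cosh(\beta\epsilon/2)} .
$$

Write $S^z=\nu_\uparrow+\nu_\downarrow$, with $\nu_\uparrow=n_\uparrow-\frac12$ and $\nu_\downarrow=\frac12-n_\downarrow$. For $K=0$ the two species are independent. For an ordered set of times $Y$, Wick's theorem gives
$$
\Big\langle\prod_{y\in Y}\nu_\sigma(y)\Big\rangle_0=w(Y)^2,\qquad w(Y)=\mathrm{Pf}\,[a(y_j-y_i)],
$$
with $w=0$ for odd $|Y|$. Interacting averages contain the additional factor $e^{\mathcal V}$, where $\mathcal V=\frac12\iint K(\tau-\tau')S^z(\tau)S^z(\tau')$. Its expansion in the $\nu_\sigma$ converges and has nonnegative coefficients.

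Approximate $\rho$ by the spectral measure of a finite Jacobi matrix of even size, with zero diagonal and off-diagonal entries $t_j>0$. Consider the open Ising chain
$$
H=-\tfrac12\sum_jt_{2j-1}\sigma_j^x-\tfrac12\sum_jt_{2j}\sigma^z_j\sigma^z_{j+1}.
$$
Under the Jordan-Wigner transformation, $\sigma_1^z$ becomes a free Majorana fermion with propagator $2a$. Its time-ordered correlations are therefore $2^{|Y|/2}w(Y)$.

After Trotter discretization, these are correlations of a planar Ising ferromagnet at points on the boundary of one face. Inequalities for such correlations pass to $w$ in the limit. Griffiths' inequalities [17] give $w\ge0$ and
$$
w(Y\cup\{0,\tau\})\ge a(\tau)\,w(Y).
$$
We square this and insert it in the expansion of $e^{\mathcal V}$. The result is $\langle\nu_\uparrow(\tau)\nu_\uparrow(0)\rangle\ge a(\tau)^2$. Integration over $\tau$ proves (24).

*Alternating sums.* Let $Y=\{y_0,\dots,y_{2l}\}$ be in cyclic order. Let $\tau_j\in(0,\beta)$ be the forward distance from $y_0$ to $y_j$, and put $w_j=w(Y\setminus y_j)$. We claim that
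$$
A_r:=\sum_{j=1}^r(-1)^{j-1}a(\tau_j)\,w_j\ge0,\qquad A_{2l}=0. \tag{39}
$$

The argument is the one used in [11] to derive the Pfaffian formula. Consider the sum of two random currents with source sets $Y\setminus y_0$ and $\emptyset$. By the switching lemma [11,17], $a(\tau_j)w_j$ is the probability that this sum connects $y_0$ to $y_j$, multiplied by a nonnegative factor independent of $j$.

Let $j_1<j_2<\cdots$ label the sources connected to $y_0$, and put $j_0=0$. Every cluster contains an even number of sources. By planarity, the sources strictly between $j_i$ and $j_{i+1}$ can connect only among themselves, so their number is even. Thus $j_1$ is odd, the parities of the $j_i$ alternate, and there is an even number of them. In every configuration the partial sums in (39) are therefore $0$ or $1$, and the full sum is $0$. This proves (39).

*A comparison kernel.* Define
$$
k(\tau)=T\sum_n\frac{\cos\omega_n\tau}{\omega_n^2+\Delta_*^2}=\frac{\sinh\Delta_*(\beta/2-|\tau|)}{2\Delta_*\cosh(\beta\Delta_*/2)},\qquad|\tau|\le\beta .
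$$
We show that $\ell=k/a$ is nonincreasing on $(0,\beta)$. Since $\ell(\beta-\tau)=-\ell(\tau)$, it suffices to treat $\tau<\beta/2$. There $-k'/k\ge\Delta_*$. The function $a$ is log-convex, so
$$
-\frac{a'(\tau)}{a(\tau)}\le-2a'(0^+)=\int d\rho\;\epsilon\tanh\frac{\beta\epsilon}2=2T\sum_n\Big(1-\frac{\omega_n}{D_n}\Big).
$$
Because $1/|D_n|\ge R(|\omega_n|)$, the last expression is at most its value for the standard Gaussian measure. That value is at most the Gaussian mean of $|\epsilon|$, which equals $\Delta_*$. Hence $\ell'\le0$.

*The upper bound.* Let $Y$ be odd and ordered in $[0,\beta)$, and put $c_j=(-1)^jw_j$. Expanding the Pfaffian along one row gives $w(Y\cup\tau)=\pm\sum_jc_j\,a(y_j-\tau)$. Parseval's identity and the hypothesis of (25) imply
$$
\int_0^\beta w(Y\cup\tau)^2d\tau=T\sum_n\frac{|\sum_jc_je^{i\omega_ny_j}|^2}{D_n^2}\le\sum_{i,j}c_ic_j\,k(y_j-y_i).
$$
By summation by parts and (39), the off-diagonal terms with $i=0$ add up to
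$$
-w_0\sum_{j=1}^{2l}(-1)^{j-1}a(\tau_j)w_j\,\ell(\tau_j)=-w_0\sum_{r=1}^{2l-1}A_r\,[\ell(\tau_r)-\ell(\tau_{r+1})]\le0 .
$$
The same holds for every $i$ after cyclic relabeling. When a point is moved past $\beta$, the sign from the antiperiodicity of $k$ cancels the sign from the odd number of points. Since $k(0)\le1/(2\Delta_*)$, we obtain
$$
\int_0^\beta w(Y\cup\tau)^2d\tau\le\frac1{2\Delta_*}\sum_jw(Y\setminus y_j)^2. \tag{40}
$$

This is a time-integrated analogue of Newman's Gaussian inequality [18]. For any power series $\mathcal F$ in the $\nu$'s with nonnegative coefficients, it says that
$$
\int_0^\beta\langle\nu_\sigma(\tau)\mathcal F\rangle_0\,d\tau\le\frac1{2\Delta_*}\int_0^\beta\Big\langle\frac{\delta\mathcal F}{\delta\nu_\sigma(\tau)}\Big\rangle_0d\tau .
$$
Take $\mathcal F=S^z(0)e^{\mathcal V}$, sum over $\sigma$, and divide by $\langle e^{\mathcal V}\rangle_0$. Since $\int_0^\beta K\,d\tau=J^2\chi_0$, the result is $\chi_0\le(1+J^2\chi_0^2)/\Delta_*$. This is (25).

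### A.3 Existence of solutions

Fix $T>0$ and $J_1$. Let $\mathcal C$ be the set of pairs $(\Sigma,\chi)$ of the form (5) with
$$
\int d\lambda\le J_1^2+\beta^2J_1^4,\qquad \chi(0)\le1,\qquad -\partial_\tau\chi(0^+)\le1 .
$$
This set is convex and compact under uniform convergence. For $0\le J\le J_1$, each element defines a single-site problem. We map the element to the self-energy and spin correlation $(\hat\Sigma,\hat\chi)$ of that problem. The fixed points of this map are the solutions of (10) in $\mathcal C$.

The single-site problem is a particle-hole symmetric level with hybridization strength $\lim_{n\to\infty}\omega_n\Delta_n=1$. Its spin couples linearly to a bath of oscillators with correlation $K$. The standard Lehmann representations therefore give $\hat\Sigma$ and $\hat\chi$ the form (5).

The three bounds defining $\mathcal C$ follow from sum rules:

- $\hat\chi(0)=\langle(S^z)^2\rangle\le1$.
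- $-\partial_\tau\hat\chi(0^+)=\frac12|\langle H_{\rm hyb}\rangle|\le1$, where $H_{\rm hyb}$ is the hybridization term.
- The weight of $\hat\Sigma$ is the interacting average of $\phi(0)^2$. It equals $K(0)+\iint K(\tau)K(\tau')\hat\chi(\tau-\tau')\le J^2+\beta^2J^4$.

The map is jointly continuous in $J$ and $(\Sigma,\chi)$. To see this, note that on $\mathcal C$ the Fourier transform of $\chi$ at frequency $\nu$ is at most $\min(\beta,2/\nu^2)$. All the fields $\phi$ can thus be built from the same Gaussian variables, with a common Gaussian bound on $\|\phi\|$. The majorant of A.1 and dominated convergence give continuity of each frequency component. Compactness of $\mathcal C$ turns this into uniform convergence.

The Leray-Schauder-Browder theorem [19] applies to any continuous map $[0,J_1]\times\mathcal C\to\mathcal C$, with $\mathcal C$ a compact convex subset of a Banach space. It provides a compact connected set of fixed points that meets both $J=0$ and $J=J_1$. At $J=0$ the only fixed point is the free solution. This is the statement used in Sec. 4.2.

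## References

1. R. Oppermann, M. Binderberger, Ann. Phys. (Leipzig) **3**, 494 (1994).
2. S. Sachdev, N. Read, R. Oppermann, Phys. Rev. B **52**, 10286 (1995).
3. A. M. Sengupta, A. Georges, Phys. Rev. B **52**, 10295 (1995).
4. M. Bechmann, R. Oppermann, *Dynamical CPA approach to an itinerant fermionic spin glass model*, Eur. Phys. J. B **35**, 223 (2003); cond-mat/0306720.
5. A. Georges, G. Kotliar, W. Krauth, M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996); M. Jarrell, Phys. Rev. Lett. **69**, 168 (1992).
6. H. Leschke, C. Manai, R. Ruder, S. Warzel, Phys. Rev. Lett. **127**, 207204 (2021).
7. C. Manai, S. Warzel, *Correlation inequalities for transversal field models with application to quantum glasses*, arXiv:2608.23177.
8. E. H. Lieb, A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).
9. C. Rayudu, T. Misawa, A. Zhao, J. Takahashi, *Lee-Yang theorem for fermions*, arXiv:2609.23942.
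10. J. Groeneveld, R. J. Boel, P. W. Kasteleyn, Physica A **93**, 138 (1978).
11. M. Aizenman, H. Duminil-Copin, V. Tassion, S. Warzel, Invent. Math. **216**, 661 (2019).
12. K. Yamada, Prog. Theor. Phys. **53**, 970 (1975); K. Yosida, K. Yamada, ibid. **53**, 1286 (1975).
13. A. V. Boyd, Rep. Stat. Appl. Res. JUSE **6**, 44 (1959); M. R. Sampford, Ann. Math. Stat. **24**, 130 (1953). See also Z.-H. Yang, Y.-M. Chu, *On approximating Mills ratio*, J. Inequal. Appl. (2015).
14. A. J. Bray, M. A. Moore, J. Phys. C **13**, L655 (1980).
15. B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005).
16. P. Brändén, Adv. Math. **216**, 302 (2007).
17. R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); D. G. Kelly, S. Sherman, ibid. **9**, 466 (1968); R. B. Griffiths, C. A. Hurst, S. Sherman, ibid. **11**, 790 (1970).
18. C. M. Newman, Z. Wahrsch. verw. Geb. **33**, 75 (1975).
19. J. Leray, J. Schauder, Ann. Sci. Éc. Norm. Supér. **51**, 45 (1934); F. E. Browder, Summa Brasil. Math. **4**, 183 (1960).
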